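\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,fullpage}

\DeclareMathAlphabet\mathbfcal{OMS}{cmsy}{b}{n}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\TT}{\mathbb T}
\newcommand{\cone}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\ve}{\mathtt e}
\newcommand{\vE}{\mathbfcal E}
\newcommand{\uE}{\mathbfcal U}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
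\newcommand{\sV}{\mathcal V}
\newcommand{\sX}{\mathcal X}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cco}{\overline{\mathrm{co}}\,}

\begin{document}

\title{Duality for nonlinear expectations of random sets\\ without extremality assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molchanov and M\"uhlemann obtained dual representations for minimal sublinear and maximal superlinear expectations of random closed convex sets. We remove both extremality assumptions by using tuples of random directions as dual variables. This characterises all lower semicontinuous sublinear expectations, and all normalised superlinear ones that are upper semicontinuous in the scalar topology. The sets may be unbounded. Outside the one-dimensional case, every constant preserving sublinear expectation turns out to be lower semicontinuous, minimal and generated by a single numerical expectation.

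If upper semicontinuity is required only along sequences, then, on a non-atomic probability space, the bipolar theorem for superlinear expectations of $p$-integrable sets holds exactly when $p>1$ and the cone of admissible normals has dimension at most two.
\end{abstract}

\section{Introduction}

Let $(\Omega,\mathfrak F,\P)$ be a probability space, and let $p,q\in[1,\infty]$ be conjugate exponents. A numerical \emph{sublinear expectation} is a monotone, positively homogeneous and subadditive function $\ve:L^p(\R)\to(-\infty,\infty]$ that leaves constants unchanged. If it is lower semicontinuous in $\sigma(L^p,L^q)$, then
\begin{equation}\label{eq:num}
  \ve(\beta)=\sup_{\gamma\in\sM}\E(\gamma\beta)
\end{equation}
for a family $\sM$ of $q$-integrable probability densities, see \cite{del02} and \cite{mol:tur}.

Molchanov and M\"uhlemann \cite{mm} developed a set-valued theory, in which the arguments are random closed convex sets in $\R^d$, the values are closed convex sets, and inequalities become inclusions. All sets are stable under adding a fixed cone $\cone$, so that their outer normals lie in the polar cone $\GG$. The duality theorems of \cite{mm} concern two extremal classes. A sublinear expectation $\vE$ is \emph{minimal} if $\vE(X)$ is the closed convex hull of the sets $\vE(\xi+\cone)$ over the $p$-integrable selections $\xi$ of $X$. A superlinear expectation $\uE$ is \emph{maximal} if $\uE(X)$ is the intersection of its values on the random half-spaces that contain $X$. Theorems~5.2, 5.7 and 6.1 of \cite{mm} (we use the numbering of the arXiv version) describe such maps through the expected support function $\E h(X,\zeta)$ in one random direction $\zeta$. Extremality is what reduces the problem there to a linear space of random vectors or variables.

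Other duality results restrict the arguments. Hamel and Heyde \cite{ham:hey} treat random vectors. Molchanov and Cascos \cite[Sec.~7]{mol:cas} treat random sets whose support functions are Lipschitz on a prescribed cone, using linear functionals on the corresponding Lipschitz space. Righi, Horta and Moresco \cite{rhm} represent real-valued convex functionals of bounded subsets of $L^\infty$. In \cite{mol:tur} and \cite{fis:mol}, set-valued maps are constructed by applying one numerical functional to the support function in every direction.

This paper deals with general expectations of general, possibly unbounded, random convex sets. The dual variables are tuples of random vectors, which act on $X$ as $\sum_i\E h(X,\zeta_i)$. They are introduced in Section~\ref{sec:prelim}.

Section~\ref{sec:sub} characterises all scalarly lower semicontinuous sublinear expectations (Theorem~\ref{thr:sub}). The minimal ones correspond to tuples of length one, while in general no bound on the length is possible. For constant preserving expectations the conclusion is much stronger. If $\dim\GG\geq2$, then the algebraic axioms alone imply that $h(\vE(X),u)=\ve(h(X,u))$, where $\ve$ has the form \eqref{eq:num} and does not depend on $u$ (Theorem~\ref{thr:rigid}). Hence the minimality and semicontinuity assumed in \cite[Th.~5.7]{mm} are automatic, and so is the condition on balls in \cite[Th.~5.12]{mm}.

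Section~\ref{sec:super} concerns normalised superlinear expectations. Theorem~\ref{thr:top} characterises all those that are upper semicontinuous in the scalar topology, for every $p$ and $\cone$. Each dual constraint now comes with a finiteness condition on $X$, which cannot be omitted even in the maximal case. In \cite{mm}, semicontinuity is defined by sequences, and this weaker assumption is harder to handle. For $p>1$, we obtain a representation by infinite tuples at all sets with a countably generated barrier cone. It becomes a complete characterisation if $\dim\GG\leq2$ and $\P$ is non-atomic (Theorem~\ref{thr:seq}). This range is optimal: if $p=1$ or $\dim\GG\geq3$, the bipolar theorem fails, even with convex functionals in place of linear ones (Theorem~\ref{thr:sharp}).

Throughout, $X,Y$ are random sets and $F$ is a deterministic one, $\xi$ is a $p$-integrable and $\zeta$ a $q$-integrable random vector, $u,v$ are deterministic vectors, and $B$ is the closed unit ball. Relations between random elements hold almost surely, inclusions are nonstrict, Minkowski sums are closed, and $0\cdot\infty=0$.

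\section{Random convex sets and their functionals}
\label{sec:prelim}

\subsection{Scalar convergence}

Fix a closed convex cone $\cone\neq\R^d$. Write $h(F,u)=\sup_{x\in F}\langle x,u\rangle$ for the support function, $\GG=\{u:h(\cone,u)\leq0\}$ for the polar cone, and $\dim\GG$ for the dimension of its linear hull. Note that $\dim\GG=d$ for $\cone=\{0\}$ and $\cone=\R_-^d$. For $u\neq0$ and $t\in(-\infty,\infty]$, let $H_u(t)=\{x:\langle x,u\rangle\leq t\}$.

Let $\sX$ be the family of random closed convex sets $X=X+\cone$ whose set $L^p(X)$ of $p$-integrable selections is non-empty. We refer to \cite[Sec.~1.3, 2.1]{mo1} for the measurability of sums, convex hulls and countable intersections, and for the fact that each $X\in\sX$ is the closure of a sequence $\xi_k\in L^p(X)$, called a Castaing representation. For $\zeta\in L^q(\R^d)$, the variables $\max_{k\leq n}\langle\xi_k,\zeta\rangle$ increase to $h(X,\zeta)$, and each maximum is attained at a $p$-integrable selection. Hence
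\begin{equation}\label{eq:sel}
  \E h(X,\zeta)=\sup_{\xi\in L^p(X)}\E\langle\xi,\zeta\rangle\in(-\infty,\infty].
\end{equation}
The selection expectation $\E X$ is the closed convex set with the support function $\E h(X,u)$.

The \emph{scalar topology} is the weakest topology on $\sX$ that makes the maps $X\mapsto\E h(X,\zeta)\in(-\infty,\infty]$ continuous for all $\zeta\in L^q(\GG)$. We write $X_n\to X$ for convergence in it. For $\vec\xi=(\xi_1,\dots,\xi_n)\in L^p(\R^d)^n$, put
\begin{displaymath}
  \Pi(\vec\xi)=\co\{\xi_1,\dots,\xi_n\}+\cone.
\end{displaymath}
By monotone convergence, $\Pi(\xi_1,\dots,\xi_n)\to X$ along a Castaing representation of $X$.

The following closedness criterion is standard in the theory of risk measures, cf.\ \cite{del02}.

\begin{lemma}\label{lem:closed}
Let $\sB$ be a convex set in the $L^p$-space of a $\sigma$-finite measure. If $\sB$ is closed under a.e.\ convergence of sequences dominated by a function from $L^p$, then $\sB$ is $\sigma(L^p,L^q)$-closed.
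\end{lemma}
\begin{proof}
If $p<\infty$, then $\sB$ is norm closed, hence weakly closed. If $p=\infty$, pass to an equivalent finite measure. The intersection of $\sB$ with any closed ball is closed in $L^1$, hence weakly closed in $L^1$, hence $\sigma(L^\infty,L^1)$-closed. The Krein--\v Smulian theorem applies.
\end{proof}

Consequently, a sublinear function $g:L^p(\R^k)\to(-\infty,\infty]$ with $g(0)=0$ is the supremum of the functionals $\E\langle\cdot,\zeta\rangle$, $\zeta\in L^q(\R^k)$, that it dominates, provided it has the \emph{Fatou property}, that is, it is lower semicontinuous along dominated a.s.\ convergent sequences.

\subsection{Nonlinear expectations}

\begin{definition}[see \cite{mm}]
A \emph{sublinear expectation} is a map $\vE$ from $\sX$ to the non-empty closed convex sets in $\R^d$ such that
\begin{enumerate}[i)]
\item $\vE(cX+a)=c\vE(X)+a$ for $c>0$ and $a\in\R^d$;
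\item $X\subset Y$ implies $\vE(X)\subset\vE(Y)$;
\item $\vE(F)\supset F$ for deterministic $F\in\sX$;
\item $\vE(X+Y)\subset\vE(X)+\vE(Y)$.
\end{enumerate}
A \emph{superlinear expectation} $\uE$ has closed convex, possibly empty, values and satisfies i), ii) and the reverse inclusions in iii) and iv). An expectation is \emph{normalised} if it maps $\cone$ to itself, and \emph{constant preserving} if it maps every deterministic $F\in\sX$ to itself.
\end{definition}

As in \cite{mm}, $\vE$ is \emph{scalarly lower semicontinuous} if $h(\vE(X),u)\leq\liminf h(\vE(X_n),u)$ for all $u$ and all sequences $X_n\to X$. The map $\uE$ is \emph{scalarly upper semicontinuous} if $x\in\uE(X)$ whenever $X_n\to X$, $x_n\to x$ and $x_n\in\uE(X_n)$. If the latter holds also for nets, we call $\uE$ \emph{topologically upper semicontinuous}. The same two terms are used for numerical functions on $\sX$.

\subsection{Tuples of random directions}

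A function $L:\sX\to(-\infty,\infty]$ is called a \emph{linear functional} if it is monotone, additive and positively homogeneous, and $L(\cone)=0$. Each \emph{tuple} $z=(\zeta_1,\dots,\zeta_n)\in L^q(\GG)^n$, $n\geq1$, defines a linear functional and a vector by
\begin{equation}\label{eq:lz}
  \ell_z(X)=\sum_i\E h(X,\zeta_i),\qquad m(z)=\sum_i\E\zeta_i.
\end{equation}
Note that $\ell_z(X+a)=\ell_z(X)+\langle a,m(z)\rangle$. The concatenation $z\oplus z'$ of two tuples corresponds to $\ell_z+\ell_{z'}$; for families of tuples, $\oplus$ is applied elementwise.

A tuple $(\zeta_1,\dots,\zeta_n)$ is a \emph{merger} of $(\zeta'_1,\dots,\zeta'_k)$ if $\zeta_i=\sum_j\zeta'_j\one_{\{\tau_j=i\}}$ for some random indices $\tau_1,\dots,\tau_k\in\{1,\dots,n\}$. For a non-empty family $\sZ$ of tuples, take the $\sigma(L^q,L^p)$-closed convex hull of all mergers of length $n$ of its members, and let $[\sZ]$ be the union of these hulls over $n\geq1$. The family $\sZ$ is \emph{saturated} if $[\sZ]=\sZ$.

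\begin{lemma}\label{lem:tuples}
Let $z=(\zeta_1,\dots,\zeta_n)$ be a tuple.
\begin{enumerate}[i)]
\item For a monotone $f:\sX\to(-\infty,\infty]$, we have $\ell_z\leq f$ if and only if $\sum_i\E\langle\xi_i,\zeta_i\rangle\leq f(\Pi(\vec\xi))$ for all $\vec\xi\in L^p(\R^d)^n$.
\item We have $z\in[\sZ]$ if and only if $\ell_z\leq\sup_{z'\in\sZ}\ell_{z'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) The sum is at most $\ell_z(\Pi(\vec\xi))$, which gives necessity. Conversely, if all $\xi_i$ belong to $L^p(X)$, then $f(\Pi(\vec\xi))\leq f(X)$. Maximise over each $\xi_i$ separately and use \eqref{eq:sel}.

ii) The value $\ell_{z'}(\Pi(\vec\xi))=\sum_j\E\max_i\langle\xi_i,\zeta'_j\rangle$ is the maximum of $\sum_i\E\langle\xi_i,\zeta''_i\rangle$ over the mergers $(\zeta''_1,\dots,\zeta''_n)$ of $z'$. Thus $\vec\xi\mapsto\sup_{z'\in\sZ}\ell_{z'}(\Pi(\vec\xi))$ is the support function of the set of all mergers of length $n$. It remains to combine the separation theorem with i).
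\end{proof}

\section{Sublinear expectations}
\label{sec:sub}

\subsection{Duality without minimality}

\begin{theorem}\label{thr:sub}
A map $\vE$ with closed convex values is a scalarly lower semicontinuous sublinear expectation on $\sX$ if and only if, for a closed convex cone $\GG_0\subset\GG$, we have $h(\vE(X),u)=\infty$ for $u\notin\GG_0$ and
\begin{equation}\label{eq:sub}
  h(\vE(X),u)=\sup_{(\zeta_1,\dots,\zeta_n)\in\sZ_u}\;\sum_{i=1}^n\E h(X,\zeta_i),\quad u\in\GG_0,
\end{equation}
where $\sZ_u$, $u\in\GG_0$, are non-empty saturated families of tuples such that
\begin{enumerate}[a)]
\item $m(z)=u$ for $z\in\sZ_u$, and $\sZ_0$ consists of tuples of zeros;
\item $\sZ_{cu}=c\sZ_u$ for $c>0$, and $\sZ_{u+v}\subset[\sZ_u\oplus\sZ_v]$;
\item $\sZ_u\subset\big[\bigcup_k\sZ_{u_k}\big]$ whenever $u_k\to u$ in $\GG_0$.
\end{enumerate}
This is a bijection between such expectations and such collections $(\sZ_u)_{u\in\GG_0}$. The expectation is normalised if and only if $\GG_0=\GG$.
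\end{theorem}
\begin{proof}
\textsl{Necessity.} Put $f_u(X)=h(\vE(X),u)$. The set $\vE(\cone)$ is a closed convex cone containing $\cone$; let $\GG_0$ be its polar. If $u\notin\GG_0$ and $\xi\in L^p(X)$, then $k^{-1}\xi+\cone\to\cone$ yields
\begin{displaymath}
  \infty=f_u(\cone)\leq\liminf_{k\to\infty} k^{-1}f_u(\xi+\cone),
\end{displaymath}
whence $f_u(X)\geq f_u(\xi+\cone)=\infty$.

For $u\in\GG_0$, define $\sZ_u=\{z:\ell_z\leq f_u\}$. Fix $n$ and consider $g(\vec\xi)=f_u(\Pi(\vec\xi))$ on $L^p(\R^d)^n$. Then $g(0)=0$, and $g$ is sublinear, because $\Pi(\vec\xi+\vec\xi')\subset\Pi(\vec\xi)+\Pi(\vec\xi')$. It has the Fatou property, since dominated a.s.\ convergence of $\vec\xi$ implies scalar convergence of $\Pi(\vec\xi)$. So $g$ is the supremum of the functionals $\sum_i\E\langle\xi_i,\zeta_i\rangle$ that it dominates. As $g\leq0$ on $L^p(\cone)^n$, all these $\zeta_i$ take values in $\GG$, and $(\zeta_1,\dots,\zeta_n)\in\sZ_u$ by Lemma~\ref{lem:tuples}\,i). Hence $\sZ_u\neq\emptyset$ and, for $\vec\xi\in L^p(X)^n$,
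\begin{displaymath}
  f_u(\Pi(\vec\xi))\leq\sup_{z\in\sZ_u}\ell_z(X)\leq f_u(X).
\end{displaymath}
Letting $n\to\infty$ along a Castaing representation and using lower semicontinuity, we obtain \eqref{eq:sub}.

The inequality $\ell_z\leq f_u$ at the sets $a+\cone$, $a\in\R^d$, gives $m(z)=u$. For $u=0$, at the set $B+\cone$ it gives $\sum_i\E\|\zeta_i\|=0$. By Lemma~\ref{lem:tuples}\,ii), $\sZ_u$ is saturated and is the only saturated family satisfying \eqref{eq:sub}. By the same lemma, b) is equivalent to the sublinearity of $f_u(X)$ in $u$ for all $X$. Likewise, c) is equivalent to $f_u(X)\leq\sup_kf_{u_k}(X)$ for all $X$ and all $u_k\to u$, which is the lower semicontinuity in $u$.

\smallskip\noindent
\textsl{Sufficiency.} By these equivalences and a), the right-hand side of \eqref{eq:sub}, extended by $\infty$ outside $\GG_0$, is a lower semicontinuous sublinear function of $u$ that vanishes at the origin. It is therefore the support function of a non-empty closed convex set $\vE(X)$, see \cite[Th.~13.2]{roc}. Monotonicity, homogeneity, subadditivity and lower semicontinuity are inherited from the functionals $\ell_z$. Equivariance under translations follows from a). Jensen's inequality gives $\ell_z(F)\geq h(F,m(z))$, so that $\vE(F)\supset F$. Finally, $\vE(\cone)$ is the polar of $\GG_0$.
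\end{proof}

In particular, lower semicontinuity of a sublinear expectation along sequences implies lower semicontinuity along nets. The case $n=1$ of the next result is the representation of minimal expectations from \cite[Th.~5.2]{mm}.

\begin{corollary}\label{cor:length}
The suprema in \eqref{eq:sub} can be restricted to tuples of a given length $n$ if and only if
\begin{equation}\label{eq:nmin}
  \vE(X)=\cco\bigcup_{\vec\xi\in L^p(X)^n}\vE(\Pi(\vec\xi)),\quad X\in\sX.
\end{equation}
\end{corollary}
\begin{proof}
We have seen that $f_u(\Pi(\vec\xi))$ is the supremum of $\sum_i\E\langle\xi_i,\zeta_i\rangle$ over the tuples of length $n$ from $\sZ_u$. By \eqref{eq:sel}, the support function of the right-hand side of \eqref{eq:nmin} at $u\in\GG_0$ is the supremum of $\ell_z(X)$ over these tuples.
\end{proof}

\begin{example}[Penalty for size]
Let $\cone=\{0\}$ and $d\geq2$, and let $w(F)$ be the mean width of $F$. The formula $h(\vE(X),u)=\E h(X,u)+\|u\|\,\E w(X)$ defines a normalised sublinear expectation, which is scalarly lower semicontinuous by Fatou's lemma. By compactness, the mean widths of the polytopes in $B$ with at most $n$ vertices are bounded away from $w(B)$. Hence \eqref{eq:nmin} fails at $X=B$ for every $n$.
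\end{example}

\subsection{Constant preserving expectations}

The next theorem has no continuity assumption. The reason is that the values of $\vE$ are closed sets, so $h(\vE(X),u)$ is lower semicontinuous in $u$. Given two independent directions, this can be converted into lower semicontinuity in $X$.

\begin{theorem}\label{thr:rigid}
Let $\dim\GG\geq2$. A map $\vE$ on $\sX$ is a constant preserving sublinear expectation if and only if
\begin{equation}\label{eq:primal}
  \vE(X)=\cco\big\{\E(\gamma\xi):\;\gamma\in\sM,\ \xi\in L^p(X)\big\}
\end{equation}
for a non-empty convex $\sigma(L^q,L^p)$-closed set $\sM\subset L^q(\R_+)$ of probability densities. The set $\sM$ is unique, and
\begin{equation}\label{eq:rigid}
  h(\vE(X),u)=\sup_{\gamma\in\sM}\E(\gamma h(X,u)),\quad u\in\R^d.
\end{equation}
In particular, each constant preserving sublinear expectation is minimal and scalarly lower semicontinuous.
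\end{theorem}
\begin{proof}
By \eqref{eq:sel}, formulas \eqref{eq:primal} and \eqref{eq:rigid} define the same closed convex set. Sufficiency and the last assertion follow directly from them.

\smallskip\noindent
\textsl{Necessity.} Let $\bar L^p$ be the family of $(-\infty,\infty]$-valued random variables with negative part in $L^p$. For $u\in\GG\setminus\{0\}$ and $\beta\in\bar L^p$, we have $H_u(\beta)\in\sX$. Put $\ve_u(\beta)=h(\vE(H_u(\beta)),u)$. This function is monotone, positively homogeneous and subadditive, it preserves constants, and $\ve_{cu}=\ve_u$ for $c>0$. Since $X\subset X+H_u(0)=H_u(h(X,u))$,
\begin{displaymath}
  \vE(X)\subset\vE\big(H_u(h(X,u))\big)\subset\vE(X)+H_u(0).
\end{displaymath}
Therefore,
\begin{equation}\label{eq:eu}
  h(\vE(X),u)=\ve_u(h(X,u)),\quad X\in\sX.
\end{equation}

Let $u,v\in\GG$ be linearly independent. The support function of $H_u(\beta)\cap H_v(0)$ takes the values $\beta$, $0$, $\beta$ at $u$, $v$, $u+v$, respectively. By \eqref{eq:eu} and the subadditivity of support functions,
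\begin{equation}\label{eq:uv}
  \ve_{u+v}\leq\ve_u.
\end{equation}
Take linearly independent $w,w'$ in the cone $K=\{su+tv:s,t>0\}$. For small $\eps>0$, we may apply \eqref{eq:uv} to $\eps w$ and $w'-\eps w\in K$, which gives $\ve_{w'}\leq\ve_w$. Hence $\ve_w$ is one and the same function $\ve$ for all $w\in K$, and $\ve\leq\ve_u$.

Now let $\beta_k\in L^p(\R)$ increase to $\beta\in\bar L^p$. Choose $a,b\in\R^d$ with $\langle a,u\rangle=\langle b,v\rangle=1$ and $\langle a,v\rangle=\langle b,u\rangle=0$, and put
\begin{displaymath}
  X=\cco\big\{\beta_ka-k(\beta_k-\beta_1)b:\;k\geq1\big\}+\cone.
\end{displaymath}
Then $X\in\sX$, $h(X,u)=\beta$, and
\begin{displaymath}
  h(X,u+v/n)=\sup_{k\geq1}\Big(\beta_k-\frac kn(\beta_k-\beta_1)\Big)\leq\beta_n.
\end{displaymath}
Indeed, the $k$th term is at most $\beta_k\leq\beta_n$ if $k\leq n$, and at most $\beta_1$ if $k\geq n$. The support function of $\vE(X)$ is lower semicontinuous at $u$, so \eqref{eq:eu} yields
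\begin{displaymath}
  \ve_u(\beta)\leq\lim_{n\to\infty}\ve(\beta_n)\leq\ve(\beta)\leq\ve_u(\beta).
\end{displaymath}
Every $\beta\in\bar L^p$ is such a limit. Thus $\ve_u=\ve$, and $\ve(\beta_n)\uparrow\ve(\beta)$ for all sequences as above. By symmetry, $\ve_v=\ve$. Two collinear vectors from $\GG\setminus\{0\}$ can both be compared with a third one, so $\ve_u$ does not depend on $u$ at all.

If $\beta_k\to\beta$ a.s.\ and the sequence is dominated in $L^p$, then $\inf_{j\geq k}\beta_j\uparrow\beta$, whence $\ve(\beta)\leq\liminf\ve(\beta_k)$. This is the Fatou property, so \eqref{eq:num} holds on $L^p(\R)$ with a unique closed convex set $\sM$. Its members are probability densities, since $\ve$ is monotone and preserves constants. Monotone convergence extends \eqref{eq:num} to $\bar L^p$. Now \eqref{eq:eu} gives \eqref{eq:rigid} for $u\in\GG$. For $u\notin\GG$ both sides are infinite, because $\vE(X)+x=\vE(X+x)\subset\vE(X)$ for $x\in\cone$.
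\end{proof}

Ararat and Rudloff \cite{ara:rud} characterised Aumann integrals with respect to $\sigma$-finite measures by a list of properties that includes monotone convergence. For expectations, no such property has to be assumed.

\begin{corollary}
If $\dim\GG\geq2$, then each constant preserving sublinear expectation with $\vE(X+Y)=\vE(X)+\vE(Y)$ on $\sX$ is the selection expectation under a countably additive probability measure with density in $L^q$.
\end{corollary}
\begin{proof}
Additivity gives $\ve(\beta)+\ve(-\beta)=0$ on $L^p(\R)$, so $\sM$ is a singleton.
\end{proof}

\begin{example}[Dimension one]
Let $\dim\GG=1$ and let $\P$ be non-atomic. Put $\ve(\beta)=\E\beta$ if $\beta$ is essentially bounded above and $\ve(\beta)=\infty$ otherwise. Then $h(\vE(X),u)=\ve(h(X,u))$ defines a constant preserving sublinear expectation. It is not lower semicontinuous along $H_u(\min(\beta,k))\to H_u(\beta)$ if $u\in\GG\setminus\{0\}$ and $\beta\geq0$ is integrable and unbounded. So the condition $\dim\GG\geq2$ cannot be dropped.
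\end{example}

\section{Superlinear expectations}
\label{sec:super}

\subsection{Duality without maximality}

Call $\sA\subset\sX$ an \emph{acceptance cone} if it contains $\cone$, is stable under sums, positive dilations and passing to supersets in $\sX$, and all its deterministic members contain the origin. The formulas
\begin{equation}\label{eq:acc}
  \sA=\{X:\;0\in\uE(X)\},\qquad\uE(X)=\{x:\;X-x\in\sA\}
\end{equation}
match scalarly upper semicontinuous normalised superlinear expectations with sequentially closed acceptance cones, and topologically upper semicontinuous ones with closed acceptance cones. This follows from the definitions and the continuity of $(X,x)\mapsto X-x$. A dual representation of $\uE$ thus amounts to separating each $Y\notin\sA$ from $\sA$ by a linear functional.

\begin{theorem}\label{thr:top}
A map $\uE$ on $\sX$ is a topologically upper semicontinuous normalised superlinear expectation if and only if
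\begin{equation}\label{eq:top}
  \uE(X)=\bigcap_{(z,z')\in\sZ,\ \ell_{z'}(X)<\infty}\big\{x:\;\langle x,m(z)\rangle\leq\ell_z(X)\big\}
\end{equation}
for a family $\sZ$ of pairs of finite tuples which, for each $u\in\GG\setminus\{0\}$, contains a pair $((\gamma u),(\gamma'u))$ with $\gamma,\gamma'\in L^q(\R_+)$ and $\E\gamma>0$.
\end{theorem}
\begin{proof}
\textsl{Necessity.} Let $\sZ$ consist of all pairs such that $\ell_z\geq0$ on $\sA\cap\{\ell_{z'}<\infty\}$. By \eqref{eq:acc}, it suffices to find, for each $Y\notin\sA$, a pair from $\sZ$ with $\ell_{z'}(Y)<\infty$ and $\ell_z(Y)<0$.

Take a basic neighbourhood of $Y$ that misses $\sA$. It is given by conditions on $\E h(X,\zeta)$ for finitely many $\zeta$. The conditions with $\E h(Y,\zeta)=\infty$ hold for all $X\supset Y$. Collect the other vectors in $z'=(\zeta_1,\dots,\zeta_n)$, letting $z'=(0)$ if there are none. Then $\ell_{z'}(Y)<\infty$ and, for some $\eps>0$, each $X\in\sA$ with $X\supset Y$ satisfies $\ell_{z'}(X)\geq\ell_{z'}(Y)+\eps$. Applied to $\cco(X\cup Y)$, this gives
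\begin{displaymath}
  \sum_{i=1}^n\E\big(h(X,\zeta_i)-h(Y,\zeta_i)\big)^+\geq\eps,\quad X\in\sA.
\end{displaymath}
Hence, in $L^1(\R^n)$, the vector $(h(Y,\zeta_i))_{i\leq n}$ has a positive distance from the convex cone
\begin{displaymath}
  \big\{b\in L^1(\R^n):\;b_i\geq h(X,\zeta_i),\ i\leq n,\ \text{for some }X\in\sA\big\}.
\end{displaymath}
Choose $(\gamma_1,\dots,\gamma_n)\in L^\infty(\R^n)$ which, as a functional, is nonnegative on this cone and negative at that vector. The cone contains $L^1(\R_+^n)$, so all $\gamma_i\geq0$. The tuple $z=(\gamma_1\zeta_1,\dots,\gamma_n\zeta_n)$ has the required properties.

For $Y=H_u(-1)\notin\sA$, the finiteness of $\ell_{z'}(Y)$ forces all components of $z'$ and $z$ to be nonnegative multiples of $u$. Replacing each tuple by the sum of its components does not change the functionals, and gives a pair $((\gamma u),(\gamma'u))$ with $\E\gamma=-\ell_z(Y)>0$.

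\smallskip\noindent
\textsl{Sufficiency.} For $(z,z')\in\sZ$, let $L=\ell_z$ on the open set $\{\ell_{z'}<\infty\}$ and $L=\infty$ elsewhere. This is a topologically upper semicontinuous linear functional. The family $\sA$ on which all these functionals are nonnegative is closed, contains $\cone$, and has the required stability properties. If a deterministic $F\in\sX$ misses the origin, then $h(F,u)<0$ for some $u\in\GG$, and the pair assigned to $u$ shows that $F\notin\sA$. So $\sA$ is an acceptance cone, and \eqref{eq:acc} turns into \eqref{eq:top}.
\end{proof}

In the next two examples, $A$ is an event with $0<\P(A)<1$.

\begin{example}[A non-maximal expectation]
Let $z=(u\one_A,v\one_A)$ for linearly independent $u,v\in\GG$, and put $\uE(X)=\{x\in\E X:\ell_z(X-x)\geq0\}$. This map has the form \eqref{eq:top}. Since $\ell_z$ is infinite on every random half-space, maximality would mean that $\uE(X)=\E X$. This fails for $X=\xi+\cone$ if $\E\xi=0$ and $\E(\one_A\langle\xi,u+v\rangle)<0$.
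\end{example}

\begin{example}[The finiteness condition is needed]
Let $d=1$ and $\cone=\R_-$, so that $X=(-\infty,\beta]$. The pair $((\one_A),(1))$ gives $\uE(X)=(-\infty,\E(\beta|A)]$ if $\E\beta<\infty$, and $\uE(X)=\R$ otherwise. This expectation is maximal. Suppose that it is given by unconditional constraints $x\E\gamma\leq\E(\gamma\beta)$ with $\gamma\geq0$. Taking $\beta=-\one_{A^c}$ and $x=0$ shows that each $\gamma$ vanishes outside $A$. Then $\beta=0$ and $\beta=\infty\one_{A^c}$ would yield the same value, which is false. Thus the formula of \cite[Th.~6.1]{mm}, whose proof deals with half-spaces having $p$-integrable offsets, needs such a condition in order to hold on all of $\sX$.
\end{example}

\subsection{Upper semicontinuity along sequences}

Write $X\preceq Y$ if $X\subset cY+\beta B$ for a constant $c>0$ and some $\beta\in L^p(\R_+)$. This relation is transitive and is not affected by translating either set by a $p$-integrable vector. We have $\cone\preceq Y$, and $X+X'\preceq Y$ if and only if $X\preceq Y$ and $X'\preceq Y$. An \emph{infinite tuple} is a sequence $z=(\zeta_i)$ in $L^q(\GG)$ with $\sum_i\|\zeta_i\|\in L^q$. For such $z$, \eqref{eq:lz} still defines a linear functional. Finite tuples are regarded as infinite ones by appending zeros.

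We say that $X$ is \emph{countably generated} if there are random vectors $\theta_j$, $j\geq1$, whose finite nonnegative combinations a.s.\ form the barrier cone $\{u:h(X,u)<\infty\}$. Examples are random half-spaces, random translates of polyhedra and, for $\cone=\{0\}$, all random compact convex sets from $\sX$. Call a finite combination of the $\theta_j$ with nonnegative rational coefficients a \emph{rational direction}. Almost surely, the following holds.
\begin{itemize}
\item[(R)] For each $\eps>0$, every $u$ from the barrier cone is a convex combination of rational directions $v$ with $\|v-u\|<\eps$ and $|h(X,v)-h(X,u)|<\eps$.
\end{itemize}
Indeed, write $u=\sum_{j\in J}t_j\theta_j$ with a finite $J$ and all $t_j>0$. The function $s\mapsto h(X,\sum_{j\in J}s_j\theta_j)$ is finite and convex on $(0,\infty)^J$, hence continuous. It remains to take the vertices of a small rational box around $(t_j)$.

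\begin{lemma}\label{lem:plane}
If $\dim\GG\leq2$, then every $X\in\sX$ is countably generated.
\end{lemma}
\begin{proof}
If $\dim\GG=1$, take the vectors $u\one_{\{h(X,u)<\infty\}}$ for the unit vectors $u\in\GG$. Otherwise, let $v(t)$, $t\in\R$, be the angular parametrisation of the unit circle in the linear hull of $\GG$. The set $T=\{t:h(X,v(t))<\infty\}$ is the union of the random closed sets $\{t:h(X,v(t))\leq k\}$, $k\geq1$. So the infimum and supremum of $T\cap[r,s]$ are measurable for rational $r\leq s$. For each of these countably many variables $\tau$, take the vector $v(\tau)$ if $\tau\in T$, and zero otherwise. A planar convex cone meets the circle in an arc (possibly empty, a point or the whole circle) or in two antipodal points. Thus the chosen values of $\tau$ include all rational points of $T$ and all boundary points of $T$ that belong to $T$. These directions generate the barrier cone.
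\end{proof}

The following separation result is the main step.

\begin{proposition}\label{prop:sep}
Let $p\in(1,\infty]$, let $\sA$ be a sequentially closed acceptance cone, and let $Y\in\sX\setminus\sA$ be countably generated. Then there is an infinite tuple $z$ such that $\ell_z(Y)<0\leq\ell_z(X)$ for all $X\in\sA$ with $X\preceq Y$.
\end{proposition}
\begin{proof}
\textsl{Step 1: polyhedral approximation.} If $\|\beta_n\|_p\to0$, then $Y+\beta_nB\to Y$. Hence there is a $\delta>0$ such that
\begin{equation}\label{eq:delta}
  Y+\beta B\notin\sA\quad\text{if }\beta\geq0\text{ and }\|\beta\|_p\leq2\delta.
\end{equation}
Fix $\xi\in L^p(Y)$ and put $W=Y-\xi+\delta B$. This set contains $\delta B$ and has the same barrier cone as $Y$. Enumerate the rational directions, and replace each of them by zero on the event where the support function of $W$ at it exceeds one. This gives random vectors $\eta_i\in\GG$ with $h(W,\eta_i)\leq1$ and $\|\eta_i\|\leq1/\delta$.

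Equip $\Omega\times\NN$ with the product of $\P$ and the counting measure, and write $\langle\gamma,b\rangle=\sum_i\E(\gamma_ib_i)$ for functions on this space. For $b\in L^\infty(\Omega\times\NN)$ with $b\geq1$ and $\beta\in L^p(\R_+)$, let
\begin{displaymath}
  Q_n(b,\beta)=\big\{x:\;\langle x,\eta_i\rangle\leq b_i+\beta\|\eta_i\|,\ i\leq n\big\}.
\end{displaymath}
This set belongs to $\sX$ and contains $W$. For a constant $k\geq1$, almost surely
\begin{equation}\label{eq:approx}
  h(Q_n(k,\beta),u)\downarrow h(kW+\beta B,u)\quad\text{for all }u\in\R^d.
\end{equation}
Indeed, $Q_n(k,\beta)\supset kW+\beta B$. If $h(W,u)<1$, then by (R) the vector $u$ is a convex combination of vectors $\eta_i$ arbitrarily close to it, so the limit is at most $k+\beta\|u\|$. For a general $u$ from the barrier cone, apply this to $u/s$ and let $s\downarrow h(W,u)$.

\smallskip\noindent
\textsl{Step 2: an auxiliary convex set.} Consider the triples $(b,l,\beta)$, with $b$ as above, a constant $l\geq1$, and $\beta\geq0$ with $\|\beta\|_p\leq\delta$, such that
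\begin{equation}\label{eq:triple}
  \xi+\big(Q_n(b,\beta)\cap(lW+\beta B)\big)\in\sA\quad\text{for all }n.
\end{equation}
They form a convex set, because a convex combination of the sets in \eqref{eq:triple} is contained in the set built from the same combination of the triples. Let $\sB$ be the convex set of their first components.

We claim that if \eqref{eq:triple} holds and $b\leq k$ for a constant $k$, then it holds with $l=k$. Only $l>k$ needs a proof. Fix $n$ and, for $j\geq n$, put
\begin{displaymath}
  Z=Q_n(b,\beta)\cap(kW+\beta B),\qquad Z_j=Q_n(b,\beta)\cap Q_j(k,\beta)\cap(lW+\beta B).
\end{displaymath}
The set $Z_j$ contains $Z$. It also contains $Q_j(b,\beta)\cap(lW+\beta B)$, so $\xi+Z_j\in\sA$. The origin is interior to both sets that define $Z$, and so \cite[Cor.~16.4.1]{roc} gives
\begin{displaymath}
  h(Z,u)=\inf_{v\in\R^d}\big(h(Q_n(b,\beta),u-v)+h(kW+\beta B,v)\big).
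\end{displaymath}
Since $h(Z_j,u)\leq h(Q_n(b,\beta),u-v)+h(Q_j(k,\beta),v)$ for each $v$, \eqref{eq:approx} implies that $h(Z_j,u)\downarrow h(Z,u)$ for all $u$. Furthermore, $W\subset Z\subset Z_j\subset lW+\beta B$. If $\E h(W,\zeta)<\infty$, then $\E h(Z_j,\zeta)\to\E h(Z,\zeta)$ by dominated convergence; otherwise all these expectations are infinite. Thus $Z_j\to Z$ and $\xi+Z\in\sA$, as claimed.

In particular, $1\notin\sB$. Otherwise, the claim with $k=1$ would give $Y+(\delta+\beta)B\in\sA$, contrary to \eqref{eq:delta}.

\smallskip\noindent
\textsl{Step 3: $\sB$ is weak-star closed.} Let $b^j\in\sB$, $b^j\leq k$ and $b^j\to b$ a.e. By Step~2, there are triples $(b^j,k,\beta_j)$ that satisfy \eqref{eq:triple}. We may assume that $\beta_j\to\beta$ a.s., where $\|\beta\|_p\leq\delta$, and that $\sup_j\beta_j\in L^p$. For $p=\infty$, simply increase $\beta_j$ to $\delta$. For $1<p<\infty$, use reflexivity and Mazur's lemma to pass to convex combinations of the tails of the sequence of triples, and then to a subsequence.

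Fix $n$, let $Z$ be as above, and put $Z^j=Q_n(b^j,\beta_j)\cap(kW+\beta_jB)$. Since $b,b^j\geq1$, $\|\eta_i\|\leq1/\delta$ and $\delta B\subset W$,
\begin{displaymath}
  r_j^{-1}Z\subset Z^j\subset r_jZ,\quad\text{where}\quad r_j=1+\max_{i\leq n}|b^j_i-b_i|+|\beta_j-\beta|/\delta\to1.
\end{displaymath}
Also $W\subset Z^j\subset kW+(\sup_i\beta_i)B$. As in Step~2, $Z^j\to Z$, so that $b\in\sB$. By Lemma~\ref{lem:closed}, $\sB$ is weak-star closed. Separating it from the point $1$, we find $\gamma\in L^1(\Omega\times\NN)$ with
\begin{equation}\label{eq:gamma}
  \langle\gamma,b-1\rangle\geq1,\quad b\in\sB.
\end{equation}
(Any $\gamma$ will do if $\sB$ is empty.) As $b\geq1$, we may replace $\gamma$ by $|\gamma|$.

\smallskip\noindent
\textsl{Step 4: construction of the tuple.} Let $V$ be the linear space of measurable functions $b$ on $\Omega\times\NN$ such that $|b_i|\leq c+\beta\|\eta_i\|$ for all $i$, with a constant $c\geq0$ and some $\beta\in L^p(\R_+)$. Define a finite sublinear function on $V$ by
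\begin{displaymath}
  N(b)=\inf\big\{\langle\gamma,a\rangle+\|\beta\|_p/\delta:\;b_i\leq a_i+\beta\|\eta_i\|\text{ for all }i\big\},
\end{displaymath}
where $a\in L^\infty(\Omega\times\NN)$ and $\beta\in L^p(\R)$ are nonnegative. For $X\in\sA$ with $X\preceq Y$, put $b^X_i=h(X-\xi,\eta_i)-1$. These functions form a non-empty convex subset $S$ of $V$.

Suppose that $N(b^X)<1$. Then $X-\xi\subset Q_n(1+a,\beta)$ for all $n$, where $\langle\gamma,a\rangle<1$ and $\|\beta\|_p<\delta$. By \eqref{eq:approx}, also $X-\xi\subset lW+\beta B$ with $l=1+\|a\|_\infty$. So $1+a\in\sB$, contrary to \eqref{eq:gamma}. Hence $N\geq1$ on $S$. The Mazur--Orlicz form of the Hahn--Banach theorem \cite[Sec.~1]{sim} provides a linear $\Lambda\leq N$ on $V$ with $\inf_S\Lambda=\inf_SN\geq1$.

The functional $\Lambda$ is positive, since $N(b)=0$ for $b\leq0$. For bounded $a\geq0$ we have $\Lambda(a)\leq\langle\gamma,a\rangle$. By the Radon--Nikodym theorem, $\Lambda=\langle g,\cdot\rangle$ on bounded functions, where $0\leq g\leq\gamma$. If $0\leq b_i\leq c+\beta\|\eta_i\|$, then $b^{(r)}=\min(b,c+r/\delta)$ satisfies $0\leq b_i-b_i^{(r)}\leq\beta\one_{\{\beta>r\}}\|\eta_i\|$. Therefore,
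\begin{displaymath}
  0\leq\Lambda(b)-\Lambda(b^{(r)})\leq\|\beta\one_{\{\beta>r\}}\|_p/\delta\to0\quad\text{as }r\to\infty,
\end{displaymath}
and $\Lambda=\langle g,\cdot\rangle$ on the whole of $V$.

Put $\zeta_i=g_i\eta_i$. The bound $\Lambda\leq N$ gives $\E(\beta\sum_i\|\zeta_i\|)\leq\|\beta\|_p/\delta$ for all $\beta\in L^p(\R_+)$, so $z=(\zeta_i)$ is an infinite tuple. For $X\in\sA$ with $X\preceq Y$, the inequality $\Lambda(b^X)\geq1$ yields
\begin{displaymath}
  \ell_z(X-\xi)\geq\langle g,1\rangle+1\geq\ell_z(Y-\xi)+1,
\end{displaymath}
whence $\ell_z(X)\geq\ell_z(Y)+1$. Taking $X=\cone$ shows that $\ell_z(Y)<0$. Replacing $X$ by $cX$ and letting $c\to\infty$ shows that $\ell_z(X)\geq0$.
\end{proof}

The converse direction rests on a uniform boundedness principle.

\begin{lemma}\label{lem:ub}
Let $\P$ be non-atomic, $X_n\to X$, and $0\in X$. Then there is a constant $c>0$ such that, for all large $n$, we have $X_n\subset cX+\beta_nB$ with $\beta_n\geq0$ and $\|\beta_n\|_p\leq c$.
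\end{lemma}
\begin{proof}
Put $\rho(\zeta)=\E h(X,\zeta)+\|\zeta\|_q$. We first show that, for some $c>0$,
\begin{equation}\label{eq:ub}
  \E h(X_n,\zeta)\leq c\rho(\zeta),\quad\zeta\in L^q(\GG),\ n\geq c.
\end{equation}
Otherwise, there are $n_k\to\infty$ and $\zeta_k$ with $\rho(\zeta_k)=1$ and $\E h(X_{n_k},\zeta_k)>7^k$. Choose probability densities $f_k$ with $7^kf_k\leq h(X_{n_k},\zeta_k)^+$. By Lyapunov's convexity theorem, there are events $A'_k$ with $\E(f_j\one_{A'_k})=3^{-k}$ for all $j\leq k$. The events $A_k=A'_k\setminus\bigcup_{j>k}A'_j$ are disjoint, and $\E(f_k\one_{A_k})\geq3^{-k}/2$. Then $\zeta=\sum_k2^{-k}\zeta_k\one_{A_k}$ satisfies $\rho(\zeta)\leq1$ and $\E h(X_{n_k},\zeta)^+\geq(7/6)^k/2$. However, scalar convergence tested at $\gamma\zeta$ for bounded $\gamma\geq0$ shows that $h(X_n,\zeta)$ is integrable for large $n$ and converges weakly in $L^1$. It is therefore eventually bounded in $L^1$, a contradiction.

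Let $n\geq c$ and $\xi\in L^p(X_n)$, and let $\pi$ be the point of $cX$ nearest to $\xi$, so that $\|\pi\|\leq\|\xi\|$. Let $\eta$ be the unit vector along $\xi-\pi$, or zero if $\xi=\pi$. Then $ch(X,\eta)=\langle\pi,\eta\rangle$. Applying \eqref{eq:ub} to $\gamma\eta$ with $\gamma\in L^q(\R_+)$ gives $\E(\gamma\|\xi-\pi\|)\leq c\|\gamma\|_q$. Hence $\|\dist(\xi,cX)\|_p\leq c$. The maximum of finitely many such distances is again attained at a member of $L^p(X_n)$. Using a Castaing representation and monotone convergence, we get the same bound for $\beta_n=\sup_{x\in X_n}\dist(x,cX)$.
\end{proof}

Call a family $\sZ$ of pairs $(z,Y)$, with an infinite tuple $z$ and $Y\in\sX$, \emph{admissible} if, for each $u\in\GG\setminus\{0\}$, it contains a pair $((\gamma u),H_u(0))$ with $\gamma\in L^q(\R_+)$ and $\E\gamma>0$.

\begin{theorem}\label{thr:seq}
Let $p\in(1,\infty]$. For each scalarly upper semicontinuous normalised superlinear expectation $\uE$, there is an admissible family $\sZ$ such that
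\begin{equation}\label{eq:seq}
  \uE(X)=\bigcap_{(z,Y)\in\sZ,\ X\preceq Y}\big\{x:\;\langle x,m(z)\rangle\leq\ell_z(X)\big\}
\end{equation}
for all countably generated $X$. If $\dim\GG\leq2$ or $\uE$ is maximal, this holds for all $X\in\sX$. Conversely, if $\P$ is non-atomic, then \eqref{eq:seq} defines a scalarly upper semicontinuous normalised superlinear expectation on $\sX$ for each admissible $\sZ$.
\end{theorem}
\begin{proof}
\textsl{Necessity.} Let $\sZ$ consist of all $(z,Y)$ such that $\ell_z(X)\geq0$ for $X\in\sA$ with $X\preceq Y$. For countably generated $X$, \eqref{eq:seq} follows from \eqref{eq:acc} and Proposition~\ref{prop:sep}. Admissibility follows by separating $H_u(-1)$ and summing the components, as in Theorem~\ref{thr:top}. If $\dim\GG\leq2$, use Lemma~\ref{lem:plane}. If $\uE$ is maximal and $X\notin\sA$, then $Y=H_\eta(h(X,\eta))\notin\sA$ for some random unit vector $\eta\in\GG$. The barrier cone of $Y$ is generated by $\eta\one_{\{h(X,\eta)<\infty\}}$, and the tuple that separates $Y$ satisfies $\ell_z(X)\leq\ell_z(Y)<0$.

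\smallskip\noindent
\textsl{Sufficiency.} For $(z,Y)\in\sZ$, define a linear functional by
\begin{equation}\label{eq:L}
  L(X)=\ell_z(X)\ \text{ if }X\preceq Y,\qquad L(X)=\infty\ \text{ otherwise}.
\end{equation}
The argument of Theorem~\ref{thr:top} applies once we know that $L$ is scalarly upper semicontinuous. Let $X_n\to X$ and $L(X)<\infty$. After subtracting a selection of $X$, we may assume that $0\in X$. By Lemma~\ref{lem:ub}, for all large $n$ we have $X_n\preceq X\preceq Y$ and
\begin{displaymath}
  L(X_n)\leq\sum_{i\leq k}\E h(X_n,\zeta_i)+c\sum_{i>k}\E h(X,\zeta_i)+c\,\Big\|\sum_{i>k}\|\zeta_i\|\Big\|_q,\quad k\geq1.
\end{displaymath}
Let $n\to\infty$ and then $k\to\infty$. Since $q<\infty$, we obtain $\limsup L(X_n)\leq L(X)$.
\end{proof}

For integrably bounded sets there is a simpler formula, which also covers $p=1$.

\begin{proposition}
Let $p\in[1,\infty)$, let $\cone$ be polyhedral, and let $\uE$ be a scalarly upper semicontinuous normalised superlinear expectation. Then there is a family $\sZ$ of finite tuples $(\gamma_1u_1,\dots,\gamma_nu_n)$, with deterministic $u_i\in\GG$ and $\gamma_i\in L^q(\R_+)$, such that $\uE(X)=\bigcap_{z\in\sZ}\{x:\langle x,m(z)\rangle\leq\ell_z(X)\}$ for all $X\preceq\cone$.
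\end{proposition}
\begin{proof}
Let $u_1,\dots,u_r$ generate $\GG$, and continue this list with all their nonnegative rational combinations. Let $Y\preceq\cone$ and $Y\notin\sA$, and put
\begin{displaymath}
  Y_n(\beta)=\{x:\;\langle x,u_i\rangle\leq h(Y,u_i)+\beta,\ i\leq n\},\quad n\geq r.
\end{displaymath}
If $\beta_n\geq0$ and $\|\beta_n\|_p\leq2^{-n}$, then $\beta_n\to0$ a.s., and (R) gives $h(Y_n(\beta_n),u)\to h(Y,u)$ for all $u\in\GG$. By Carath\'eodory's theorem, there is a constant $c$ such that each $u\in\GG$ equals $\sum_{i\leq r}t_iu_i$ with $t_i\geq0$ and $\sum t_i\leq c\|u\|$. So
\begin{displaymath}
  h(Y,u)\leq h(Y_n(\beta_n),u)\leq c\|u\|\Big(\max_{i\leq r}|h(Y,u_i)|+\sum_j\beta_j\Big),
\end{displaymath}
and $Y_n(\beta_n)\to Y$ by dominated convergence. Consequently, for some $n$ we have $Y_n(\beta)\notin\sA$ whenever $\beta\geq0$ and $\|\beta\|_p\leq2^{-n}$. Then $(h(Y,u_i))_{i\leq n}$ has a positive distance from the convex cone of those $b\in L^p(\R^n)$ that dominate $(h(X,u_i))_{i\leq n}$ for some $X\in\sA$. Separation gives $\gamma_i\in L^q(\R_+)$ such that $z=(\gamma_iu_i)_{i\leq n}$ satisfies $\ell_z(Y)<0\leq\ell_z(X)$ for all $X\in\sA$ with $X\preceq\cone$. Now apply \eqref{eq:acc}.
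\end{proof}

\subsection{The exact range of the bipolar theorem}

One might hope to extend Theorem~\ref{thr:seq} to all $X$ and $p$ by allowing more general dual objects, such as random measures on the sphere. The last result rules this out for any choice of upper semicontinuous functionals. Its case $p=1$ adapts the interplay of $\ell^\infty$ and $\ell^1$ behind the example of Gao, Leung and Xanthos \cite{glx} of a risk measure on an Orlicz space that has the Fatou property but no dual representation.

\begin{theorem}\label{thr:sharp}
If $\P$ is non-atomic, the following statements are equivalent.
\begin{enumerate}[i)]
\item $p>1$ and $\dim\GG\leq2$.
\item Each scalarly upper semicontinuous normalised superlinear expectation on $\sX$ has the form $\uE(X)=\{x:L(X-x)\geq0\text{ for all }L\in\sL\}$ for a family $\sL$ of scalarly upper semicontinuous linear functionals.
\item Statement ii) holds with convex functions $L:\sX\to(-\infty,\infty]$ in place of linear functionals.
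\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{thr:seq} and \eqref{eq:L} show that i) implies ii), and ii) implies iii). Assume that i) fails. We construct a sequentially closed acceptance cone $\sA$ and a set $Y\notin\sA$ such that, for each scalarly upper semicontinuous convex $L$ with $L(Y)<0$, the family $\sV=\{L<0\}$ meets $\sA$. This refutes iii). Note that $\sV$ is convex and that every sequence converging to $Y$ eventually belongs to $\sV$.

\smallskip\noindent
\textsl{The case $\dim\GG\geq3$.} Choose linearly independent $v_0,v_1,v_2$ such that $v(t)=v_0+v_1\cos t+v_2\sin t\in\GG$ for all $t$ from the circle $\TT$. Let $\sA$ consist of those $X$ for which $0\in\E X$ and the set
\begin{displaymath}
  \big\{t\in\TT:\;\P\{h(X,v(t))<0\}>0\big\}
\end{displaymath}
is meagre. For each $t$, the property that $h(X,v(t))\geq0$ a.s.\ is preserved by scalar limits. Since a countable union of meagre sets is meagre, $\sA$ is a sequentially closed acceptance cone. The corresponding expectation is even law invariant.

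For an open set $O\subset\TT$, let
\begin{displaymath}
  D_O=\{x:\;\langle x,v(t)\rangle\leq\one_O(t),\ t\in\TT\},
\end{displaymath}
and write $D=D_\emptyset$. The polar of $D$ is the closed cone $K$ formed by the finite nonnegative combinations of the $v(t)$. Fix $a$ with $\langle a,v(t)\rangle=1$ for all $t$, so that $D\subset D_O\subset a+D$. We have $h(D_O,v(s))=1$ for $s\in O$: take $x$ with $\langle x,v(t)\rangle=1-R(1-\cos(t-s))$ for a large $R$.

Let $Y=\kappa a+D$, where $\kappa=\pm1$ with equal probabilities. Then $0\in\E Y$ and $h(Y,v(t))=\kappa$ for all $t$, so $Y\notin\sA$ by Baire's theorem. If $\one_{O_n}\to0$ pointwise, then, for each $v\in K$, we have $0\leq h(D_{O_n},v)\leq\langle a,v\rangle$, and $h(D_{O_n},v)=0$ for large $n$. Outside $K$, the support function of $Y$ is infinite. By dominated convergence,
\begin{equation}\label{eq:On}
  Y+cD_{O_n}\to Y\quad\text{for each }c>0.
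\end{equation}

Let $J_1,J_2,\dots$ be a base of open arcs in $\TT$. If $J_j$ meets $I_1\cup\dots\cup I_{j-1}$, put $I_j=\emptyset$. Otherwise, apply \eqref{eq:On} to a sequence of disjoint subarcs of $J_j$ to choose a non-empty open arc $I_j\subset J_j$ with $Y+2^{j+1}D_{I_j}\in\sV$. This membership also holds if $I_j=\emptyset$. The sets $I_j$ are disjoint, and their union is open and dense. By \eqref{eq:On}, there is an $n$ such that $Y+2D_O\in\sV$ for $O=\bigcup_{j>n}I_j$. Combining these sets with the weights $2^{-j-1}$, $j\leq n$, and $1/2$, and giving the remaining weight to $Y$, we obtain
\begin{displaymath}
  X=Y+D_{I_1}+\dots+D_{I_n}+D_O\in\sV.
\end{displaymath}
Since $X\supset Y$ and $h(X,v(t))\geq\kappa+1\geq0$ on a dense open set, $X\in\sA$.

\smallskip\noindent
\textsl{The case $p=1$.} For nonnegative sequences $r\in\ell^\infty$ and $s\in\ell^1$, put
\begin{displaymath}
  \varphi(r,s)=\sup\Big\{\sum_i\sqrt{a_is_i}:\;a_i\geq0,\ a_1+\dots+a_i\leq r_i\text{ for all }i\Big\},
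\end{displaymath}
and let $\varphi(r,s)=\infty$ for all other $r,s\in[0,\infty]^\NN$. This function is monotone and positively homogeneous, and it is superadditive by the Cauchy--Schwarz inequality. Fix $u\in\GG\setminus\{0\}$ and disjoint events $A_0,A_1,A'_1,A_2,A'_2,\dots$ of positive probability. To $X\in\sX$ assign
\begin{displaymath}
  t=\E(\one_{A_0}h(X,u)),\quad r_i=\E(\one_{A_i}h(X,u)),\quad s_i=\E(\one_{A'_i}h(X,u)),\quad i\geq1.
\end{displaymath}
The sets with $0\in\E X$, $r\geq0$, $s\geq0$ and $t+\varphi(r,s)\geq0$ form an acceptance cone $\sA$.

To see that $\sA$ is sequentially closed, let $X_n\in\sA$, with the associated $t^n,r^n,s^n$, converge to $X$. All coordinates converge, and it suffices to show that $\limsup\varphi(r^n,s^n)\leq\varphi(r,s)$ if $r\in\ell^\infty$ and $s\in\ell^1$. Scalar convergence also gives $\sum_is^n_i\to\sum_is_i$, so $s^n\to s$ in $\ell^1$ by Scheff\'e's lemma. The norms $\|r^n\|_\infty$ are eventually bounded. Otherwise $r^{n_k}_{i_k}\geq4^k$ with $n_k\to\infty$, and scalar convergence fails at $\zeta=u\sum_k2^{-k}\one_{A_{i_k}}$. Choose $a^n$ that attain $\varphi(r^n,s^n)$ up to $1/n$. Along a subsequence that realises the upper limit, $\sqrt{a^n}$ converges weakly in $\ell^2$ to some $\sqrt a$, and $a$ satisfies the constraints for $r$. Since $\sqrt{s^n}\to\sqrt s$ in the norm of $\ell^2$, the required inequality follows.

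Write $\chi_A=\one_A/\P(A)$ and $\psi_n=\sum_{i\geq n}\chi_{A_i}$. Let $Y=H_u(\beta)$ with $\beta=\psi_1-\chi_{A_0}$. For this set, $\E Y=\R^d$, $t=-1$, $r\equiv1$ and $s=0$, so $Y\notin\sA$. Since $q=\infty$, we have $H_u(\beta+2\chi_{A'_{n_k}}/k)\to Y$ as $k\to\infty$ for every choice of the indices $n_k$. Hence there is a $k$ such that $H_u(\beta+2\chi_{A'_n}/k)\in\sV$ for all $n$. For this $k$, dominated convergence yields $H_u(\beta+2k\psi_n)\to Y$ as $n\to\infty$. Taking the midpoint, we find an $n$ with
\begin{displaymath}
  X=H_u(\beta+\chi_{A'_n}/k+k\psi_n)\in\sV.
\end{displaymath}
This set contains $Y$ and has $t=-1$, $s_n=1/k$ and $r_i\geq k$ for $i\geq n$. The choice $a_i=k\one_{\{i=n\}}$ gives $\varphi(r,s)\geq1$, so $X\in\sA$.
\end{proof}

\end{document}
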